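\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The convex Wolff axioms in high dimension]{An improved Kakeya bound under the convex Wolff axioms in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We combine the two-scale graininess argument of {\L}aba and Tao \cite{LT} with polynomial partitioning to show that tubes in $\R^n$ which do not cluster in convex sets obey a Kakeya maximal estimate at dimension $cn+O(1)$, where $c=0.5158\ldots$. Under this hypothesis the best previous exponent for $n\geq 4$ was Wolff's $\frac{n+2}{2}$, which we improve for all $n\geq 27$ and all odd $n\geq 15$. The tubes need not point in different directions, and need not satisfy the polynomial Wolff axioms. The main new ingredient is a form of the four-square lemma of \cite{LT} which holds in every dimension and codimension, and whose conclusion concerns convex sets rather than directions.
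\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq 2$ and put $m=n-1$. Points of $\R^n$ are written $(x,t)\in\R^m\times\R$. We start with two definitions.

\begin{definition}
A \emph{line} is a pair $\ell=(a,b)\in\R^m\times\R^m$, and we write $\ell(t)=a+tb$. If $b\in[-1,1]^m$, the \emph{$\delta$-tube} with axis $\ell$ is
$$T=\{(x,t): 0\leq t\leq 1,\ |x-\ell(t)|\leq\delta\}.$$
For a finite non-empty family $\T$ of $\delta$-tubes, set
$$\Delta(\T):=\sup_W\frac{1}{|W|}\sum_{T\in\T:\,T\subset W}|T|,$$
where $W$ ranges over convex bodies in $\R^n$. The family obeys the \emph{convex Wolff axioms} if $\Delta(\T)=O(1)$.
\end{definition}

\begin{definition}
Let $1<d\leq n$ and $d'=d/(d-1)$. The \emph{convex Kakeya estimate} holds at dimension $d$ if
\begin{equation}\label{main-est}
\Big\|\sum_{T\in\T}\chi_T\Big\|_{d'}\leq C_{n,\eps}\,\delta^{1-\frac nd-\eps}\,\Delta(\T)^{1/d}\Big(\sum_{T\in\T}|T|\Big)^{1/d'}
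\end{equation}
for all $\eps>0$, all $0<\delta<1$, and all families $\T$ of $\delta$-tubes.
\end{definition}

Informally, \eqref{main-est} says that $\delta^{1-n}$ tubes obeying the axioms fill out a set of dimension at least $d$. Indeed, if $Y(T)\subset T$ are sets with $|Y(T)|\geq\lambda|T|$, then H\"older's inequality turns \eqref{main-est} into
\begin{equation}\label{volume}
\Big|\bigcup_{T\in\T}Y(T)\Big|\geq c_{n,\eps}\,\delta^{n-d+\eps}\lambda^d\Delta(\T)^{-1}\sum_{T\in\T}|T|.
\end{equation}

Here is what is known about such estimates; the survey \cite{Z3} has a fuller account. Wolff's hairbrush argument \cite{W} uses only the convex axioms (see \cite[Section 2]{Z3}), and gives
\begin{equation}\label{wolff}
d=\frac{n+2}{2}.
\end{equation}
In $\R^3$, Wang and Zahl \cite{WZ} proved the Kakeya set conjecture by showing that these axioms force the tubes to be essentially disjoint. For $n\geq4$ this is false, because quadrics contain too many lines; see \cite{T}, \cite{GZ}, \cite{G4}.

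The improvements to \eqref{wolff} in dimensions $n\geq4$ accordingly assume more. {\L}aba and Tao \cite{LT}, building on \cite{KLT}, obtained Minkowski dimension $\frac{n+2}{2}+\eps_n$ for Besicovitch sets. Their argument uses separation of directions, as do the arithmetic arguments of Bourgain \cite{B} and Katz and Tao \cite{KT}. Hickman, Rogers and Zhang \cite{HRZ} and Zahl \cite{Z2} proved the maximal estimate at dimension
$$d=(2-\sqrt2)n+O(1)$$
for direction-separated tubes. They rely on the polynomial Wolff axioms \cite{GZ}, \cite{KR}, which forbid clustering near algebraic varieties. The recent preprints \cite{O}, on Besicovitch sets in $\R^4$, and \cite{Kul}, on sticky sets, also have stronger hypotheses. Under the convex axioms alone, \eqref{wolff} has to our knowledge not been improved for any $n\geq4$. In particular it was open whether the coefficient $\frac12$ of $n$ is best possible.

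We show here that it is not.

\begin{theorem}\label{main-thm}
Let $q=\lceil\frac{2n+1}{3}\rceil$. The convex Kakeya estimate holds in $\R^n$ at dimension
\begin{equation}\label{dn}
d(n)=\max_{2\leq k\leq q}\min\Big(n-k+2,\ 1+\frac{(q-1)(2n-q)(2n-q+1)}{(2n-k)(2n-k+1)}\Big).
\end{equation}
We have $d(n)=cn+O(1)$, where $c=0.5158\ldots$ is the real root of $c(1+c)^2=\frac{32}{27}$. Moreover $d(n)>\frac{n+2}{2}$ for all $n\geq27$ and all odd $n\geq15$.
\end{theorem}

The theorem gives nothing new in the remaining dimensions, and it does not determine the best exponent. We have no reason to think that $c$ is optimal. However, a variant of the quadric example shows that it cannot be replaced by anything larger than $\frac34$:

\begin{proposition}\label{upper}
If the convex Kakeya estimate holds in $\R^n$ at dimension $d$, then $d\leq n-\lfloor\frac{n-1}{4}\rfloor$.
\end{proposition}

The idea behind Theorem \ref{main-thm} comes from the last two sections of \cite{LT}. One looks at the thin tubes inside a single fatter tube. If their union is ``grainy'', that is, locally made of flat plates, then each thin tube has to pass through prescribed plates at several separated places. Linear algebra then limits the number of such tubes. In \cite{LT} the last step is the ``four-square lemma'', which treats hyperplanes in $\R^4$ and restricts the directions of the tubes. That conclusion is of no use to us, since our tubes may be parallel. We replace it by Lemma \ref{n-square}, which says that any convex set of lines with $n$ small cross-sections can be covered efficiently by the convex sets that appear in the axioms.

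Our grains also have a different source. In \cite{LT} they come from stickiness, and hence from an x-ray estimate which again involves directions. We obtain them from polynomial partitioning. That part of the argument follows Guth \cite{G2}, \cite{G3}, Guth and Zahl \cite{GZ}, and \cite{HRZ}, \cite{Z2}, but we give it in full because our input is weaker than theirs. The use of the Yomdin--Gromov lemma on families of lines is due to Katz and Rogers \cite{KR}. The closest predecessor of our bound for tubes near a variety is Zahl's discretized Severi theorem in $\R^4$ \cite{Z1}.

The paper is arranged as follows. Section \ref{notation} fixes notation and states the results that we quote, and Section \ref{quadric-sec} proves Proposition \ref{upper}. In Section \ref{broad-sec} we use the method of Bourgain and Guth \cite{BG} to dispose of the ``plany'' points, at which the tubes lie close to a $(k-1)$-dimensional subspace. This accounts for the first term in \eqref{dn}.

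Section \ref{grainy-sec} contains the main step. Working at the two scales $\delta$ and $\sqrt\delta$, we show that a $j$-dimensional algebraic surface can hold only $O(\delta^{-3(j-1)/2})$ tubes of a family obeying the axioms. This is far fewer than $\delta^{1-n}$ when $j$ is near $n/2$. In Section \ref{induction-sec} we insert this bound into an induction on $j$ and obtain the second term in \eqref{dn}. Lemma \ref{n-square} is proved last, in Section \ref{algebra-sec}.

\section{Notation and preliminaries}\label{notation}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$ with $C$ depending only on $n$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Further dependence is shown by subscripts or announced in the proof. We use $|\cdot|$ for Lebesgue measure, $\#$ for cardinality, and $\N_\rho(X)$ for the closed $\rho$-neighbourhood of $X$. A \emph{cube} in $\R^n$ is a closed axis-parallel cube contained in $\R^m\times[0,1]$. Its \emph{time interval} is its projection to the $t$-axis. We let $\pi_t:\R^{2m}\to\R^m$ be the map $\pi_t(a,b)=a+tb$.

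Given $\T$, we abbreviate $\Delta=\Delta(\T)\geq1$ and set
$$M:=\Delta\delta^{-m}.$$
The tubes which meet a given cube $Q$ lie in a ball of radius $O(1)$, so
\begin{equation}\label{trivial}
\#\{T\in\T: T\cap Q\neq\emptyset\}\lesssim M.
\end{equation}

\begin{definition}
A \emph{plank} is a set of lines of the form $\ell_0+\Lambda\times\Lambda$, where $\Lambda\subset\R^m$ is an ellipsoid centred at the origin. We call $\Lambda$ its \emph{cross-section} and $|\Lambda|$ its \emph{weight}.
\end{definition}

Suppose that $\Lambda\supset B(0,\delta)$. Applying the definition of $\Delta$ to the convex body $\{(x,t):0\leq t\leq1,\ x-\ell_0(t)\in3\Lambda\}$ gives
\begin{equation}\label{plank-count}
\#\{T\in\T:\text{the axis $\ell$ of $T$ has } \ell(t)-\ell_0(t)\in2\Lambda \text{ for } 0\leq t\leq1\}\lesssim M|\Lambda|.
\end{equation}

We shall quote four results. The first is the multilinear Kakeya inequality \cite{BCT}, \cite{G1}, in the form given in \cite{CV}.

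\begin{theorem}\label{mlk}
Let $2\leq k\leq n$, and let $\T'$ be any family of $L$ $\delta$-tubes. Write $v(T)$ for the unit direction of $T$. Then
$$\int\Big(\sum_{T_1,\ldots,T_k\in\T'}|v(T_1)\wedge\dots\wedge v(T_k)|\prod_{i=1}^k\chi_{\N_\delta(T_i)}\Big)^{\frac1{k-1}}\lesssim\delta^nL^{\frac k{k-1}}.$$
\end{theorem}

The second is polynomial partitioning \cite{GK}, in the form given in \cite{G2}.

\begin{theorem}\label{partition}
Let $w\geq0$ be integrable on $\R^j$, $j\leq n$, and let $D\geq1$ be an integer. There is a non-zero polynomial of degree at most $D$, with zero set $Z$, such that $\R^j\setminus Z$ is a finite disjoint union of open sets $O$ with $\int_Ow\lesssim D^{-j}\int w$.
\end{theorem}

A semialgebraic set has \emph{complexity at most $E$} if it is a Boolean combination of polynomial inequalities whose degrees sum to at most $E$. By the Tarski--Seidenberg theorem, a set defined from such sets by a first-order formula of bounded length has complexity $O_E(1)$, whatever the values of the real parameters in the formula. The third result is the Yomdin--Gromov lemma; see \cite{Bu}.

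\begin{theorem}\label{yomdin}
Let $S$ be a compact semialgebraic subset of the unit ball in a Euclidean space of dimension at most $2n$. Suppose that $S$ has dimension at most $e$ and complexity at most $E$. Then $S$ is a union of $O_E(1)$ sets $\phi([0,1]^e)$, where each $\phi$ is continuous on $[0,1]^e$ and $C^2$ in the interior, with first and second derivatives $O(1)$.
\end{theorem}

By rescaling, this implies that a closed semialgebraic set $Y\subset\R^m$ of dimension at most $e$ and complexity at most $E$ satisfies
\begin{equation}\label{nbhd}
|\N_\eta(Y)\cap B(x,\rho)|\lesssim_E\eta^{m-e}\rho^e\qquad(0<\eta\leq\rho).
\end{equation}

\begin{definition}
A \emph{$j$-graph of complexity $E$} is a semialgebraic set of complexity at most $E$ of the form $\Gamma=\{u+F(u):u\in H\}$, where $H\subset\R^n$ is a $j$-dimensional subspace and $F:H\to H^\perp$ is $E$-Lipschitz. In particular $\R^n$ is an $n$-graph.
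\end{definition}

\begin{theorem}\label{graphs}
A semialgebraic subset of $\R^n$ of dimension at most $j$ and complexity at most $E$ is contained in a union of $O_E(1)$ $j$-graphs of complexity $O_E(1)$.
\end{theorem}

This is a consequence of Kurdyka's decomposition into L-regular cells \cite{Ku}, which is uniform in semialgebraic families \cite{KP}. Each cell is a Lipschitz graph over a subset of a $j$-plane. One extends each coordinate $f$ of the graph to the whole plane by the formula $\inf_y(f(y)+C|u-y|)$, which preserves semialgebraicity.

\section{Quadrics}\label{quadric-sec}

In this section we prove Proposition \ref{upper}. Nothing here is needed for Theorem \ref{main-thm}, but the example shows why some argument is required to control tubes near a variety.

Call a probability measure $\nu$ on lines \emph{spread} if every plank has $\nu$-measure $\lesssim$ its weight.

\begin{lemma}
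Let $m=4$ and write $x=(y,z,w)\in\R^2\times\R\times\R$. Let $\nu$ be the law of the line
$$a=(u,\,|u|^2,\,s),\qquad b=(v,\,2u\cdot v-s,\,|v|^2),$$
where $(u,v,s)$ is uniform in $[0,\frac14]^5$. These lines lie in the quadric $z+tw=|y|^2$, and $\nu$ is spread.
\end{lemma}

\begin{proof}
The first claim is a direct calculation. For the second we use the following standard fact: if a convex set $K\subset\R^3$ contains $(u,|u|^2)$ for all $u$ in a bounded set $F\subset\R^2$, then $|K|\gtrsim|F|^2$. To see this, choose three points of $F$ spanning a triangle of area $\gtrsim|F|$. The set of $u$ whose lift is within vertical distance $h$ of the plane through their three lifts has area at most $2\pi h$. So a fourth point of $F$ completes a tetrahedron of volume $\gtrsim|F|^2$.

Now fix a plank with cross-section $\Lambda$. Let $\Lambda'$ be the projection of $\Lambda$ to the $y$-plane, and let $\rho_1\leq\rho_2$ be the semi-axes of $\Lambda\cap\{y=0\}$. Then $|\Lambda|\sim|\Lambda'|\rho_1\rho_2$. The projections of $\Lambda$ to the $(y,z)$ and $(y,w)$ coordinates have volume $\lesssim|\Lambda'|\rho_2$. Hence, for lines in the plank, each of $u$ and $v$ is confined to a set of area $\lesssim(|\Lambda'|\rho_2)^{1/2}$.

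If $s$ and $s+\sigma$ both give lines in the plank for the same $u$ and $v$, then $2\Lambda$ contains $(0,0,\sigma)$ and $(0,-\sigma,0)$. This forces $|\sigma|\lesssim\rho_1$. Multiplying the three bounds gives $O(|\Lambda|)$.
\end{proof}

A product of spread measures is spread. This follows from Fubini's theorem, since the volume of an ellipsoid in a product space is comparable to the volume of its projection to one factor times the volume of its central section along the other. When $m=1$, the law of $(0,b)$ with $b$ uniform in $[0,1]$ is spread. For general $m$ we therefore obtain a spread measure whose lines lie in $\lfloor m/4\rfloor$ quadrics, in disjoint sets of $x$-variables.

Let $\T$ consist of the tubes about $\lceil\delta^{-m}\rceil$ independent samples from this measure. Then
$$\sum_{T\in\T}|T|\sim1,\qquad\Big|\bigcup_{T\in\T}T\Big|\lesssim\delta^{\lfloor m/4\rfloor}.$$
By \eqref{volume}, it remains to check that $\Delta(\T)\lesssim\log(1/\delta)$ with positive probability when $\delta$ is small.

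It suffices to consider convex bodies $W$ in a fixed large ball. Let $W'$ be the slice of $W$ at $t=\frac12$. If $W$ contains tubes with axes $\ell$ and $\ell_0$, then $|W'|\lesssim|W|$, and by convexity $\ell(t)-\ell_0(t)\in2(W'-W')$ for $t=0,1$. So the axes of all the tubes in $W$ lie in one plank of weight $O(|W|)$, whose cross-section contains $B(0,\delta)$. After enlarging it by a constant factor, we may take this plank from a fixed list of $\delta^{-O(1)}$ planks. The claim now follows from Chernoff's inequality and the union bound.

\section{The broad reduction}\label{broad-sec}

We turn to Theorem \ref{main-thm}. Fix $2\leq k\leq q$. For $k\leq j\leq q$ define
\begin{equation}\label{exponents}
g_j:=\frac{(2n-j)(2n-j+1)}{(2n-k)(2n-k+1)},\qquad\alpha_j:=(j-1)g_j,
\end{equation}
and for $q<j\leq n$ put $g_j:=g_q$ and $\alpha_j:=\alpha_q$. Also set
$$\gamma_j:=\frac{2n+1-3j}{2}.$$
We have $g_k=1$, $\alpha_k=k-1$, $0<g_j\leq1$ and $\alpha_j\leq(j-1)g_j$. For $k<j\leq q$ we have $\gamma_{j-1}>0$, and a short computation gives
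\begin{equation}\label{recursion}
\alpha_j-\alpha_{j-1}=\gamma_{j-1}(g_{j-1}-g_j)>0.
\end{equation}
Our task is to prove \eqref{main-est} with
$$d=\min(n-k+2,\ 1+\alpha_n).$$

\begin{definition}
Let $0<\theta\leq1$ and $\mu_0>0$. A \emph{broad configuration} with parameters $(N,L,\mu)$ consists of
\begin{itemize}
\item a $\delta$-separated set $P$ of $N\geq1$ points,
\item a subfamily $\T'\subset\T$ of $L$ tubes, and
\item for each $z\in P$, a set $\T(z)\subset\T'$ of at least $\mu$ tubes containing $z$.
\end{itemize}
We require that, for each $z\in P$ and each $(k-1)$-dimensional subspace $V$, at most $\mu_0$ tubes of $\T(z)$ make an angle $\leq\theta$ with $V$.
\end{definition}

The last requirement survives when points or tubes are discarded. The following estimate will be proved in Section \ref{induction-sec}.

\begin{proposition}\label{broad}
Let $\eps>0$. Suppose that the points of a broad configuration lie in a unit cube, that all of its tubes meet this cube, and that $\mu\geq2\delta^{-\eps}\mu_0$. Then
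$$N^{\alpha_n}\mu^{\alpha_n+1}\lesssim_\eps\delta^{-\eps}\theta^{-n}L^{\alpha_n}M.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main-thm}, assuming Proposition \ref{broad}]
Put $p=d'$ and $f=\sum_{T\in\T}\chi_T$. Let $A(\delta)$ be the least constant such that
$$\int f^p\leq A(\delta)\,\delta^nM^{p-1}\#\T$$
for all families of $\delta$-tubes. The estimate \eqref{main-est} says that $A(\delta)\lesssim_\eps\delta^{-\eps}$ for every $\eps>0$. By \eqref{trivial} we have $f\lesssim M$, and so $A(\delta)\lesssim\delta^{-1}$. Suppose for contradiction that
$$\sigma:=\limsup_{\delta\to0}\frac{\log A(\delta)}{\log(1/\delta)}>0.$$
Put $\omega=\sigma/(2n)$ and $\theta=\delta^\omega$. Let $\eps>0$ be small, and let $\delta$ be small in terms of $\eps$.

The region $\{f\leq\Delta\}$ contributes $O(\Delta^{p-1}\delta^m\#\T)$ to the integral. This is $O(\delta^nM^{p-1}\#\T)$, because $m(p-1)\geq1$. Call a point $z$ with $f(z)>\Delta$ \emph{plany} if at least $\frac12\delta^{2\eps}f(z)$ of the tubes through $z$ make an angle $\leq\theta$ with some $(k-1)$-dimensional subspace. Otherwise call it \emph{broad}.

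We first treat the broad points. Tile $\R^m\times[0,1]$ by unit cubes. Fix one such cube $Q$, a translate of $\delta\Z^n$, and a dyadic number $\mu$ with $\Delta\lesssim\mu\lesssim M$. Let $P$ be the set of broad lattice points in $Q$ with $\mu\leq f<2\mu$, and let $L_Q$ be the number of tubes meeting $Q$. Proposition \ref{broad} applies with $\mu_0=\delta^{2\eps}\mu$. Since $\alpha_n\geq1$, $p-1\geq1/\alpha_n$ and $\mu\lesssim M$, it gives
$$\mu^p\,\#P\lesssim_\eps\delta^{-\eps}\theta^{-n}M^{p-1}L_Q.$$
We sum over $Q$ and over the $O(\log(1/\delta))$ values of $\mu$, and then average over the translates of the lattice. The result is
\begin{equation}\label{broad-part}
\int_{\text{broad}}f^p\lesssim_\eps\delta^{-2\eps}\theta^{-n}\,\delta^nM^{p-1}\#\T.
\end{equation}

Now consider the plany points. Cover the set $[-1,1]^m$ of slopes by disjoint boxes $\tau$ of side $\theta$. Let $\T_\tau$ be the tubes with slope in $\tau$, and let $f_\tau=\sum_{T\in\T_\tau}\chi_T$. The directions within $\theta$ of a $(k-1)$-dimensional subspace involve only $O(\theta^{2-k})$ boxes. By H\"older's inequality, at a plany point we have
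$$f^p\lesssim\delta^{-2\eps p}\,\theta^{-(k-2)(p-1)}\sum_\tau f_\tau^p.$$
Let $b_\tau$ be the centre of $\tau$. The linear map $(x,t)\mapsto((x-tb_\tau)/\theta,t)$ sends $\T_\tau$ to a family of $\delta/\theta$-tubes, and it preserves $\Delta(\T_\tau)\leq\Delta$. Therefore
$$\int f_\tau^p\leq A(\delta/\theta)\,\theta^{m(p-1)-1}\,\delta^nM^{p-1}\#\T_\tau.$$
The total exponent of $\theta$ is $\frac{n-k+1}{d-1}-1$, which is non-negative. Together with \eqref{broad-part}, this gives
$$A(\delta)\lesssim_\eps\delta^{-2\eps p}A(\delta^{1-\omega})+\delta^{-2\eps-n\omega}.$$
Hence $\sigma\leq\max(2\eps p+(1-\omega)\sigma,\ 2\eps+\sigma/2)$, which is false for small $\eps$. This proves \eqref{main-est}.

It remains to verify the numerical claims. If $k=(1-x)n$, the two entries of the minimum in \eqref{dn} are
$$xn+O(1)\qquad\text{and}\qquad\frac{32}{27}\frac{n}{(1+x)^2}+O(1).$$
Balancing them gives $d(n)=cn+O(1)$.

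For the last claim take $k=\lceil n/2\rceil$, so that $n-k+2>\frac{n+2}{2}$. Checking the three residues of $m$ modulo $3$ shows that
$$(q-1)(2n-q)(2n-q+1)\geq\tfrac{4}{27}m(2m+3)(4m+3).$$
For odd $n$, the inequality $1+\alpha_n>\frac{n+2}{2}$ then follows from $13m^3>153m^2+414m+216$, which holds for $m\geq16$. For even $n$ it follows from $13m^3>315m^2+765m+405$, which holds for $m\geq27$. Finally, for $n=15$ we have $1+\alpha_n=1+\frac{3800}{506}>\frac{17}{2}$.
\end{proof}

\section{Graininess}\label{grainy-sec}

In this section we bound the number of tubes of $\T$ which can run along a $j$-graph. The key geometric fact is the following ``$n$-square lemma''.

\begin{lemma}\label{n-square}
Let $U\subset\R^{2m}$ be a convex body which contains a ball of radius $\eta$. Then $U$ can be covered by finitely many planks, whose cross-sections contain $B(0,\eta)$ and whose total weight is
$$\lesssim\max_{0\leq i\leq m}|\pi_{i/m}(U)|.$$
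\end{lemma}

To compare this with \cite{LT}, take $n=4$, and let $U$ be the set of lines which pass through four given $\eta\times1\times1$ boxes at the heights $0,\frac13,\frac23,1$. After thickening $U$ by $\eta$, the lemma and \eqref{plank-count} show that a family of $\eta$-tubes has $O(\Delta\eta^{-2})$ members with axes in $U$. The four-square lemma of \cite{LT} gives essentially $\eta^{-11/4}$, for direction-separated tubes. We postpone the proof of Lemma \ref{n-square} to Section \ref{algebra-sec}.

\begin{proposition}\label{grainy}
Let $2\leq j\leq n$, let $\Gamma$ be a $j$-graph of complexity $E$, and let $Q$ be a cube of side $r\delta$, $r\geq1$, with time interval $J$. Consider the tubes of $\T$ which meet $Q$ and whose axes satisfy
$$(\ell(t),t)\in\N_{E\delta}(\Gamma)\quad\text{for all }t\in J.$$
The number of such tubes is $\lesssim_EMr^{-\gamma_j}$.
\end{proposition}

We first explain the exponent informally, in the case when $Q$ is a unit cube. Put $\rho=\sqrt\delta$. The horizontal slices of $\Gamma$ have dimension $j-1$, and a line is determined by two of its points. So our tubes fall into $O(\rho^{-2(j-1)})$ tubes of thickness $\rho$. Inside one of these, each slice of $\N_\delta(\Gamma)$ looks like a flat grain, with $j-1$ sides of length $\rho$ and the remaining sides of length $\delta$. The lines which pass through all of these grains form a convex set. By Lemma \ref{n-square}, this set accounts for $O(\Delta(\rho/\delta)^{j-1})$ tubes. The total is $\Delta\delta^{-3(j-1)/2}=M\delta^{\gamma_j}$.

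The defect in this argument is that $\Gamma$ may be sharply curved or singular. We avoid the difficulty by linearizing the family of lines rather than the surface.

\begin{proof}
All constants in this proof may depend on $E$. By \eqref{trivial} we may assume that $r$ is large. Write $\Gamma_t=\{x:(x,t)\in\Gamma\}$, and let $[t_0,t_0+h]$ be the middle third of $J$, so that $h=r\delta/3$.

Let $\ell$ be the axis of one of the tubes being counted. We claim that
\begin{equation}\label{slices}
\dist(\ell(t),\Gamma_t)\lesssim\delta\qquad\text{for }t_0\leq t\leq t_0+h.
\end{equation}
Let $\zeta(t)$ be the point of $\Gamma$ which has the same projection to $H$ as $(\ell(t),t)$. Since $\Gamma$ is a Lipschitz graph, $\zeta$ is continuous and $\zeta(t)=(\ell(t),t)+O(\delta)$ on $J$. By the intermediate value theorem, for each $t\in[t_0,t_0+h]$ there is $t'=t+O(\delta)$ such that $\zeta(t')$ has last coordinate exactly $t$. This gives \eqref{slices}.

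Next we rescale. Choose $x_0$ with $(x_0,t_0)\in Q$, and apply the map $(x,t)\mapsto(x-x_0,t-t_0)/h$. This sends $\Gamma$ to a $j$-graph $\Gamma^*$ of the same complexity, and it sends the line $\ell=(a,b)$ to
$$\ell^*=\Big(\frac{\ell(t_0)-x_0}{h},\,b\Big).$$
Put $\eta=\delta/h=3/r$. Our lines satisfy $|\ell^*|\lesssim1$ and $\dist(\ell^*(t),\Gamma_t^*)\lesssim\eta$ for $0\leq t\leq1$.

If $\ell^*-\ell_0^*=(a',b')\in\Lambda\times\Lambda$, then
$$\ell(t)-\ell_0(t)=ha'+(t-t_0)b'\in2\Lambda\qquad\text{for }0\leq t\leq1.$$
Since $\eta\geq\delta$, we see from \eqref{plank-count} that it suffices to cover the lines $\ell^*$ by planks of total weight $O(\eta^{\gamma_j})$ whose cross-sections contain $B(0,\eta)$.

The slice $\Gamma_t^*$ has dimension at most $j-1$ for all but finitely many $t$. Choose two such times $t_1\in[0,\frac13]$ and $t_2\in[\frac23,1]$. For a large constant $C_1$, let $S$ be the set of lines $\ell'$ such that
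$$|\ell'|\leq C_1,\qquad\ell'(t_1)\in\Gamma^*_{t_1},\qquad\ell'(t_2)\in\Gamma^*_{t_2},$$
and
$$\dist(\ell'(t),\Gamma_t^*)\leq C_1\eta\quad\text{for all }t\in[0,1].$$
This set is compact and semialgebraic, with complexity $O(1)$ and dimension at most $2(j-1)$. Each of our lines $\ell^*$ is within $O(\eta)$ of $S$, as one sees by moving $\ell^*(t_1)$ and $\ell^*(t_2)$ to nearest points of the corresponding slices.

Apply Theorem \ref{yomdin} to a constant dilate of $S$, and cut the domain $[0,1]^{2(j-1)}$ of each chart $\phi$ into boxes $R$ of side $\sim\sqrt\eta$. There are $O(\eta^{-(j-1)})$ pairs $(\phi,R)$. For each pair, let $U_0$ be the image of $R$ under the first-order Taylor polynomial of $\phi$ at the centre of $R$. Then $U_0$ is convex and has diameter $O(\sqrt\eta)$. Moreover, each of $U_0$ and $\phi(R)$ lies within $O(\eta)$ of the other. So for a suitable constant $C_2\geq1$, the convex bodies $U=\N_{C_2\eta}(U_0)$ cover all the lines $\ell^*$, and each of them lies within $O(\eta)$ of $S$.

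It follows that $\pi_t(U)$ has diameter $O(\sqrt\eta)$ and lies within $O(\eta)$ of $\Gamma_t^*$. By \eqref{nbhd},
$$|\pi_t(U)|\lesssim\eta^{m-(j-1)}\eta^{(j-1)/2}$$
for all but finitely many $t\in[0,1]$, and hence for all $t\in[0,1]$ by continuity. We now apply Lemma \ref{n-square} to each $U$. The resulting planks have total weight
$$\lesssim\eta^{-(j-1)}\eta^{m-(j-1)/2}=\eta^{\gamma_j},$$
as required.
\end{proof}

\section{The broad case}\label{induction-sec}

We now prove Proposition \ref{broad}. In view of \eqref{trivial}, it follows from the case $j=n$, $r=1/\delta$ of the next statement.

\begin{proposition}\label{induction}
Let $k\leq j\leq n$, $E\geq1$ and $\eps>0$. There is a constant $C_*=C_*(n,j,E,\eps)$ with the following property. Let $Q$ be a cube of side $r\delta$, $r\geq1$, and let $\Gamma$ be a $j$-graph of complexity $E$. Then every broad configuration with $P\subset Q\cap\N_{E\delta}(\Gamma)$ and $\mu\geq2r^\eps\mu_0$ satisfies
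\begin{equation}\label{claim}
N^{\alpha_j}\mu^{\alpha_j+1}\leq C_*r^\eps\theta^{-n}L^{\alpha_j+g_j}M^{1-g_j}.
\end{equation}
\end{proposition}

Roughly speaking, we keep cutting $P$ into pieces, in such a way that \eqref{claim} for the pieces implies \eqref{claim} for $P$. The process stops only when the tubes run along a $(j-1)$-graph. At that point Proposition \ref{grainy} says that there are few of them, and this lets us pass from the exponent $\alpha_{j-1}$ to the larger exponent $\alpha_j$.

\begin{proof}
We induct on $j$. Suppose first that $j=k$. At each $z\in P$ we choose tubes $T_1,\ldots,T_k\in\T(z)$ in turn, each making an angle greater than $\theta$ with the span of the previous directions. There are at least $\mu-\mu_0\geq\mu/2$ choices at each stage, and every resulting tuple has $|v(T_1)\wedge\dots\wedge v(T_k)|\gtrsim\theta^{k-1}$. We restrict the integral in Theorem \ref{mlk} to the disjoint balls $B(z,\delta/2)$ and obtain
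$$N\theta\mu^{k/(k-1)}\lesssim L^{k/(k-1)}.$$
This implies \eqref{claim}.

Now let $j>k$, and write $\alpha=\alpha_j$, $g=g_j$. We shall choose an integer $D\geq2$, then an integer $K\geq D$, and finally $C_*$. No implied constant below depends on $C_*$.

We make a second induction, on $\lceil\log_2r\rceil$. If $r\leq K$, then $N\lesssim K^n$, while $\mu\leq L$ and $\mu\lesssim M$. So \eqref{claim} holds in this case if $C_*$ is large. Assume from now on that $r>K$. Put
$$\beta=\frac{\alpha}{\alpha+g},\qquad\eps'=\frac{\eps}{\alpha+g},\qquad B=\big(C_*r^\eps\theta^{-n}M^{1-g}\mu^{-\alpha-1}\big)^{1/(\alpha+g)}.$$
Then \eqref{claim} is equivalent to
\begin{equation}\label{claim2}
N^\beta\leq BL.
\end{equation}
Since $\alpha\leq(j-1)g$, we have
\begin{equation}\label{beta}
j(1-\beta)\geq1.
\end{equation}

Let $\Pi$ be the orthogonal projection to the subspace $H$ over which $\Gamma$ is a graph. Apply Theorem \ref{partition} in $H$ to the function $w=\sum_{z\in P}\chi_{B(\Pi z,\delta)}$. This gives a zero set $Z\subset H$ and open sets $O$. Call $z\in P$ \emph{cellular} if $\dist(\Pi z,Z)>2\delta$.

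\medskip
\emph{Case 1: at least half of the points are cellular.} Divide $Q$ into $D^n$ equal subcubes. Split the cellular points into pieces $P_i$, according to the subcube containing $z$ and the set $O$ containing $\Pi z$. Points on the boundaries of subcubes are assigned arbitrarily. Let $N_i=\#P_i$, and let $L_i$ be the number of tubes in $\bigcup_{z\in P_i}\T(z)$. For a cellular point the whole ball $B(\Pi z,\delta)$ lies in one set $O$, so $N_i\lesssim D^{-j}N$.

Suppose that a tube with axis $\ell$ contains a cellular point $z=(x,t)$. Then $\Pi(\ell(t),t)$ lies in the same set $O$ as $\Pi z$. In particular $\Pi(\ell(t),t)\in Z$ for at most $D$ values of $t$. These values, together with the subdivision of $Q$, cut the time interval into $O(D)$ intervals. On each of them the set $O$ is fixed, and the tube meets $O(1)$ subcubes. Hence $\sum_iL_i\lesssim DL$.

The induction hypothesis at scale $r/D$ gives $N_i^\beta\leq D^{-\eps'}BL_i$. Therefore
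$$\frac N2\leq\sum_iN_i^{1-\beta}N_i^\beta\lesssim(D^{-j}N)^{1-\beta}D^{1-\eps'}BL.$$
By \eqref{beta} this gives $N^\beta\lesssim D^{-\eps'}BL$. The implied constant depends only on $n$, so we may fix $D=D(n,\eps)$ such that \eqref{claim2} follows.

\medskip
In the remaining cases, at least half of the points project to within $2\delta$ of $Z$. Since $\Gamma$ is a Lipschitz graph over all of $H$, these points lie within $O_E(\delta)$ of the set $\Gamma\cap\Pi^{-1}(Z)$. This set has dimension at most $j-1$ and complexity $O_{D,E}(1)$. By Theorem \ref{graphs} and the pigeonhole principle, there is a $(j-1)$-graph $\Gamma'$ of complexity $E'=O_{D,E}(1)$ such that
$$P':=P\cap\N_{E'\delta}(\Gamma')\quad\text{satisfies}\quad\#P'\gtrsim_{D,E}N.$$

Divide $Q$ into $K^n$ equal subcubes $Q_i$, and assign each point of $P'$ to a subcube containing it. For a tube $T$ with axis $\ell$, the set
$$I(T):=\{t:(\ell(t),t)\in\N_{(E'+1)\delta}(\Gamma')\}$$
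is semialgebraic and has $O_{D,E}(1)$ boundary points. Let $z\in P'$ be assigned to $Q_i$, and let $T\in\T(z)$. Then $I(T)$ meets the time interval of $Q_i$. We say that $T$ is \emph{tangent} in $Q_i$ if $I(T)$ contains this interval, and \emph{transverse} in $Q_i$ otherwise. In the transverse case the interval contains a boundary point of $I(T)$. So each tube is transverse in only $O_{D,E}(1)$ subcubes.

At each point of $P'$, either at least $\mu/2$ of the tubes are transverse or at least $\mu/2$ are tangent. We require that $K^\eps\geq2$. Then $\mu/2\geq2(r/K)^\eps\mu_0$, so that in either event the hypothesis on the multiplicity holds in the subcube.

\medskip
\emph{Case 2: at least half of the points of $P'$ have $\mu/2$ or more transverse tubes.} Let $N_i$ be the number of these points assigned to $Q_i$, and let $L_i$ be the number of tubes transverse in $Q_i$. Then $\sum_iL_i\lesssim_{D,E}L$. We apply the induction hypothesis at scale $r/K$, with the original graph $\Gamma$ and with multiplicity $\mu/2$. It gives $N_i^\beta\lesssim K^{-\eps'}BL_i$, and so
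$$N\lesssim_{D,E}\sum_iN_i\leq N^{1-\beta}\sum_iN_i^\beta\lesssim_{D,E}N^{1-\beta}K^{-\eps'}BL.$$
We fix $K=K(n,E,\eps)$ large enough that \eqref{claim2} follows.

\medskip
\emph{Case 3: at least half of the points of $P'$ have $\mu/2$ or more tangent tubes.} Constants may now depend on $E$ and $\eps$, and hence on $D$ and $K$. Some subcube is assigned $N_1\gtrsim N$ of these points. Let $L_1\leq L$ be the number of tubes tangent in that subcube, and put
$$s:=N_1\mu/L_1.$$
A tube contains $O(r)$ points of $P$, so counting incidences gives $s\lesssim r$.

We apply the proposition in dimension $j-1$ to the graph $\Gamma'$ and the tangent tubes. In terms of $s$, it reads
\begin{equation}\label{lower-dim}
\mu s^{\alpha_{j-1}}\lesssim r^\eps\theta^{-n}L_1^{g_{j-1}}M^{1-g_{j-1}}.
\end{equation}
If $j\leq q$, then $\gamma_{j-1}>0$, and Proposition \ref{grainy} gives
$$s^{\gamma_{j-1}}\lesssim r^{\gamma_{j-1}}\lesssim M/L_1.$$
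Raise this to the power $g_{j-1}-g_j>0$ and multiply by \eqref{lower-dim}. By \eqref{recursion} we obtain
$$\mu s^{\alpha}\lesssim r^\eps\theta^{-n}L_1^{g}M^{1-g}.$$
If $j>q$, this inequality is \eqref{lower-dim} itself. In both cases we multiply by $L_1^\alpha$ and use $N\lesssim N_1$ and $L_1\leq L$. This gives \eqref{claim} once $C_*$ is large enough.
\end{proof}

Theorem \ref{main-thm} now rests only on Lemma \ref{n-square}.

\section{Linear algebra}\label{algebra-sec}

In this section we prove Lemma \ref{n-square}. The plan is to choose the shape of the planks so as to minimize their total weight. The minimality gives a balancing condition, and this condition prevents the projections $\pi_t(U)$ from all being small. The minimization is in the spirit of Gurvits's operator scaling \cite{Gur}. The first lemma below uses a familiar device from Kronecker's theory of singular pencils.

Call a symmetric matrix $Y$ on $\R^m\times\R^m$ \emph{balanced} if $0\leq Y\leq I$ and
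\begin{equation}\label{balanced}
\tr((X\oplus X)Y)=\tr X\qquad\text{for all symmetric $m\times m$ matrices }X.
\end{equation}
If $Y$ is balanced, then so is $I-Y$.

\begin{lemma}\label{pencil}
Let $Y$ be balanced. For all but finitely many $t$, the map $\pi_t$ is injective on $\ker(I-Y)$ and maps the range of $Y$ onto $\R^m$.
\end{lemma}

\begin{proof}
The kernel of $\pi_t$ consists of the vectors $(-t\xi,\xi)$. Suppose that the linear system
$$(I-Y)(-t\xi,\xi)=0$$
has a solution $\xi\neq0$ for infinitely many $t$. Then its $m\times m$ minors vanish identically in $t$. So it has a polynomial solution $\xi(t)=\xi_0+\dots+\xi_et^e$ with $\xi_e\neq0$. Put $\xi_{-1}=\xi_{e+1}=0$. Comparing coefficients, we see that
$$V:=\operatorname{span}\{(-\xi_{i-1},\xi_i):0\leq i\leq e+1\}\subset\ker(I-Y).$$

Let $W$ be the span of the $\xi_i$, so that $V\subset W\times W$. Projection to the second factor maps $V$ onto $W$ and annihilates $(-\xi_e,0)$. Hence $\dim V>\dim W$. Writing $P_V$ and $P_W$ for the orthogonal projections, we get from \eqref{balanced} that
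$$\dim W=\tr((P_W\oplus P_W)Y)\geq\tr(P_VY)=\dim V,$$
a contradiction. This proves the first claim.

The second claim fails at $t$ exactly when $(\xi,t\xi)\in\ker Y$ for some $\xi\neq0$. The rotation $\Omega(a,b)=(-b,a)$ commutes with every $X\oplus X$, so $Y'=I-\Omega Y\Omega^{-1}$ is balanced. Since $\Omega(\xi,t\xi)=(-t\xi,\xi)$ and $\Omega(\ker Y)=\ker(I-Y')$, the second claim for $Y$ follows from the first claim for $Y'$.
\end{proof}

\begin{lemma}\label{determinant}
Let $G$ be a positive definite matrix on $\R^{2m}$ such that $G(I+G)^{-1}$ is balanced. Then
$$\det(I+G)\lesssim\max_{0\leq i\leq m}\det(\pi_{i/m}\,G\,\pi_{i/m}^{\mathsf T}).$$
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence $G_\nu$ of such matrices along which the ratio of the right-hand side to the left-hand side tends to $0$. Let $u_{1,\nu},\ldots,u_{2m,\nu}$ be an orthonormal eigenbasis of $G_\nu$, with eigenvalues $\lambda_{l,\nu}$, and put
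$$y_{l,\nu}=\frac{\lambda_{l,\nu}}{1+\lambda_{l,\nu}}.$$
After passing to a subsequence we have $u_{l,\nu}\to u_l$ and $y_{l,\nu}\to y_l\in[0,1]$. The limit $Y=\sum_ly_lu_lu_l^{\mathsf T}$ is balanced.

By Lemma \ref{pencil}, there is a $t$ for which the vectors $\pi_tu_l$ with $y_l=1$ are independent, and the vectors $\pi_tu_l$ with $y_l>0$ span $\R^m$. We may therefore choose a set $\Sigma$ of $m$ indices with
\begin{equation}\label{sigma}
\{l:y_l=1\}\subset\Sigma\subset\{l:y_l>0\}
\end{equation}
such that $\det(\pi_tu_l)_{l\in\Sigma}\neq0$. This determinant is a polynomial in $t$ of degree at most $m$. So it is also non-zero at one of the $m+1$ points $t=i/m$, and we now fix such a $t$.

By the Cauchy--Binet formula,
$$\frac{\det(\pi_tG_\nu\pi_t^{\mathsf T})}{\det(I+G_\nu)}\geq\big(\det(\pi_tu_{l,\nu})_{l\in\Sigma}\big)^2\prod_{l\in\Sigma}y_{l,\nu}\prod_{l\notin\Sigma}(1-y_{l,\nu}).$$
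By \eqref{sigma} the right-hand side has a positive limit, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{n-square}]
By John's theorem and a translation, we may assume that $U$ is the ellipsoid $G^{1/2}B(0,1)$, where $G\geq\eta^2I$. For positive definite $m\times m$ matrices $S$, consider
$$\Phi(S):=\frac{\det(S\oplus S+G)}{\det S}.$$
If $S$ has eigenvalues $s_i$, then $\Phi(S)\geq\prod_i(s_i+\eta^2)^2/s_i$. So $\Phi$ attains its minimum at some $S$. We shall use planks with cross-section $\Lambda=S^{1/2}B(0,1)$.

Apply the linear map $S^{-1/2}\oplus S^{-1/2}$ to the space of lines. This multiplies the weight of every plank, and the volume of every projection $\pi_t(U)$, by the same factor. It turns $\Lambda$ into the unit ball, and $G$ into a matrix $G'$ with
\begin{equation}\label{gprime}
G'\geq R\oplus R,\qquad R:=\eta^2S^{-1}.
\end{equation}
The minimum is now attained at the identity. Differentiating $\log\Phi$ there gives
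\begin{equation}\label{critical}
\tr\big((X\oplus X)(I+G')^{-1}\big)=\tr X\qquad\text{for all symmetric }X.
\end{equation}
Thus $(I+G')^{-1}$ is balanced, and so is $G'(I+G')^{-1}$.

The transformed ellipsoid $U'$ can be covered by $O(\det(I+G')^{1/2})$ unit balls, and each unit ball lies in a plank with cross-section $B(0,1)$. On the other hand,
$$|\pi_t(U')|\sim\det(\pi_tG'\pi_t^{\mathsf T})^{1/2}.$$
The required bound on the total weight therefore follows from Lemma \ref{determinant}.

It remains to show that $\Lambda\supset B(0,\eta)$, or equivalently that $R\leq I$. Let $X$ be the orthogonal projection onto an eigenvector of $R$ with eigenvalue $\lambda$. By \eqref{gprime} we have $(I+G')^{-1}\leq(I+R)^{-1}\oplus(I+R)^{-1}$. So \eqref{critical} gives $1\leq2/(1+\lambda)$, that is, $\lambda\leq1$.
\end{proof}

\end{document}
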